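# Spaces of split links beyond the fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyd and Bregman expressed the fundamental group of the space of links isotopic to a split link in terms of its pieces. We do the same for the second homotopy group, by an explicit module presentation valid for any number of pieces. For at most three pieces we determine all homotopy groups. For every split link we also determine the stable homotopy type, and hence the integral homology, of the space of parametrised embeddings in terms of the pieces.

## 1. Introduction

Let $L=L_1\sqcup\dots\sqcup L_n\subset\mathbb R^3$ be a link with $m$ components. Its *pieces* $L_i$ are non-split and lie in the interiors of disjoint round balls $\mathbb B_i$. We consider three spaces:

- $\mathcal E(L)$, the space of unparametrised links isotopic to $L$;
- $P\mathcal E(L)$, its finite cover in which the pieces are labelled;
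- $E(L)$, the component of the inclusion in $\operatorname{Emb}(L,\mathbb R^3)$.

The maps $P\mathcal E(L)\to\prod\mathcal E(L_i)$ and $E(L)\to\prod E(L_i)$ have homotopy sections and the same homotopy fibre $F=F(L)$; see §2. Thus
$$\pi_k\mathcal E(L)\cong\pi_kF\oplus\bigoplus_i\pi_k\mathcal E(L_i)\qquad(k\ge2),\tag{1}$$
and the problem is to understand $F$.

Put $G_i=\pi_1(\mathbb R^3\setminus L_i)$ and $G=G_1*\dots*G_n$. For $g\in G_i$ and $k\ne i$, let $\chi(g,k)\in\operatorname{Aut}(G)$ send $h\in G_k$ to $g^{-1}hg$ and fix the other factors. These automorphisms generate the *Fouxe-Rabinovitch group* $\Gamma$.

### Previous results

Boyd and Bregman [BB, Theorem A and §4] proved that $\pi_1F=\Gamma$ and
$$\pi_1\mathcal E(L)\cong\Big(\Gamma\rtimes\prod_i\pi_1\mathcal E(L_i)\Big)\rtimes P_L,$$
where $P_L$ permutes isotopic pieces. They proposed the higher homotopy groups and the homology as further problems.

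The closest later work concerns reducible 3-manifolds. Building on [HL, BBS1], Boyd, Bregman and Steinebrunner [BBS2] describe the analogue of $F$ as a homotopy colimit over graphs and prove a finiteness theorem. They also give a spectral sequence for its rational cohomology. Their explicit calculations include $P\#(S^1\times S^2)$ for irreducible $P$, and $(S^1\times S^2)^{\#2}$. The case of two irreducible summands goes back to Hatcher [H1]; see also [HK] for links. Kalliongis and McCullough [KM] showed that $\pi_1\operatorname{Diff}$ has infinite rank when there are at least three summands.

For unlinks, Brendle and Hatcher [BH] gave a finite-dimensional model, and Kupers [Ku] proved homological stability. The cohomology of the *group* $\Gamma$ was computed by Jensen, McCammond and Meier [JMM] for unlinks, and its homology by Griffin [Gr] in general. The space $F$ is not aspherical when $n\ge2$.

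### New results

**Theorem 1.** *The $\mathbb Z\Gamma$-module $\pi_2F$ is the module $\Pi$ with generators $\omega_{jk}=-\omega_{kj}$, for $1\le j\ne k\le n$, and the following relations. In each, $g\in G_i$ and different letters denote different indices.*
$$\chi(g,l)\,\omega_{jk}=\omega_{jk},\tag{R1}$$
$$\chi(g,j)\chi(g,k)\,\omega_{jk}=\omega_{jk},\tag{R2}$$
$$\chi(g,j)(\omega_{ik}+\omega_{jk})=\omega_{ik}+\omega_{jk}.\tag{R3}$$
*Hence $\pi_2\mathcal E(L)\cong\Pi\oplus\bigoplus_i\pi_2\mathcal E(L_i)$. For $n\ge2$, the same formula gives $\pi_2$ of the space of unparametrised links in $S^3$ isotopic to $L$, after adding the relations $\sum_{j\ne k}\omega_{jk}=0$ for all $k$.*

The class $\omega_{jk}$ makes a small copy of $L_k$ orbit $L_j$. It suffices to take $g$ in finite generating sets of the $G_i$, so $\Pi$ is finitely presented.

For the second theorem, orient each component $c$ of $L$ and let $\theta_c\in H^1(c)$ be the generator. For distinct components $c,d$, the Gauss map $c\times d\times E(L)\to S^2$ gives the direction from $f(x)$ to $f(y)$. It pulls back the generator of $H^2(S^2)$ to
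$$\Omega_{cd}=w_{cd}+\theta_c\,a_{cd}-\theta_d\,a_{dc}+\ell_{cd}\,\theta_c\theta_d.\tag{2}$$
This defines classes $a_{cd}$ of degree 1 and $w_{cd}=-w_{dc}$ of degree 2 on $E(L)$, hence on $F$. The integer $\ell_{cd}$ is the linking number, with the sign convention fixed by (2).

**Theorem 2.**

**(a)** *$H^*(F;\mathbb Z)$ is free abelian, with Poincaré polynomial*
$$\prod_{k=1}^{n-1}\big(1+mt+(m-k)t^2\big).$$

**(b)** *As a graded-commutative ring it is generated by the $a_{cd}$ and $w_{cd}$, with the following defining relations.*

- (G1) *If $c,d$ lie in one piece, then $a_{cd}=w_{cd}=0$. If $c,c'\subset L_i$ and $d,d'\subset L_j$ with $i\ne j$, then $a_{cd}=a_{cd'}$ and $w_{cd}-w_{c'd}=w_{cd'}-w_{c'd'}$.*
- (G2) *$a_{cd}^2=a_{cd}a_{dc}=0$, and every monomial of degree at least 3 involving only two pieces vanishes.*
- (G3) *$\Omega_{cd}\Omega_{de}+\Omega_{de}\Omega_{ec}+\Omega_{ec}\Omega_{cd}=0$ for distinct $c,d,e$, coefficientwise in the exterior variables $\theta$.*

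**(c)** *The spectrum $\Sigma^\infty_+F$ is a wedge of spheres, and*
$$\Sigma^\infty_+E(L)\simeq\Sigma^\infty_+\Big(F\times\prod_iE(L_i)\Big).$$
*In particular, $H_*(E(L);\mathbb Z)\cong H_*(F;\mathbb Z)\otimes H_*(\prod_iE(L_i);\mathbb Z)$.*

For example, the space of parametrised unknots is equivalent to $SO(3)$ [H2]. So the space of parametrised $n$-component unlinks has rational Poincaré polynomial $(1+t^3)^n\prod_{k=1}^{n-1}(1+nt+kt^2)$.

**Theorem 3.** *Let $n,k\ge2$, and put $A_k=\bigoplus_{d=2}^k\bigoplus_{\mathbb N}\pi_k(S^d)$. If $n\le3$, then*
$$\pi_k\mathcal E(L)\cong A_k\oplus\bigoplus_i\pi_k\mathcal E(L_i).$$
*For every $n\geq 2$, the group $A_k$ is a direct summand of $\pi_kF$, and $\pi_kF\otimes\mathbb Q$ has countably infinite dimension.*

To my knowledge, Theorems 1 and 2 for $n\ge3$, and the three-piece case of Theorem 3, are new. I claim no novelty for (1) or for two pieces. I do not determine $\pi_kF$ integrally when $k\ge3$ and $n\ge4$. Theorem 2(c) concerns parametrised links only; see the remark ending §5.

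The proofs rest on Theorem 4 below. It expresses $F$ as the homotopy colimit of a punctured cube in which each space is a retract of $F$, obtained by replacing some pieces by points.

## 2. Preliminaries

"Equivalence" means weak homotopy equivalence, and $[n]=\{1,\dots,n\}$. Balls and spheres are smooth and unparametrised. Maps that restrict embeddings or forget balls are fibre bundles, by the isotopy extension theorem of Palais and Cerf. We also use that taking homotopy fibres over a fixed base commutes with homotopy colimits.

**Lemma 2.1.** *The following spaces are weakly contractible.*

1. *For distinct points $x_j$ in an open subset of $S^3$, the space of tuples of disjoint balls $B_j$ in that subset with $x_j\in\operatorname{int}B_j$.*
2. *For a ball $D$ and a compact set $K\subset\operatorname{int}D$, the space of balls $B\subset\operatorname{int}D$ with $K\subset\operatorname{int}B$.*

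*Proof.* Taking derivatives shows that the space of parametrised balls centred at the $x_j$ is equivalent to a product of copies of $O(3)$. Also $\operatorname{Diff}(D^3,0)\simeq O(3)$ by the theorems of Smale and Hatcher [H2]. This proves (1).

For (2), identify $\operatorname{int}D$ with $S^3\setminus\{\infty\}$ and pass to complementary balls, using Alexander's theorem. Now apply (1) to $\infty\in S^3\setminus K$. ∎

For the inductions, we allow a piece to be a single point; then $G_i=1$. Fix $p_i\in L_i$. For $J\subset[n]$, let $L^J$ be obtained from $L$ by replacing $L_j$ with $p_j$ for each $j\in J$.

Put $P(L)=\prod E(L_i)$. Call $f=(f_i)\in P(L)$ *split* if the images of the $f_i$ lie in the interiors of disjoint balls. Splitness is preserved by adding a point in the complement. It is also preserved by replacing a point piece with a link inside a ball that surrounds the point and misses the other pieces. In both cases one moves the splitting balls by an isotopy fixing the other pieces.

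For the moment, let $E(L)$ denote the set of split tuples. It is a union of components of the embedding space, and we show below that it is connected. Let $E^J(L)$ be the space of $f\in E(L)$ together with disjoint balls $B_j$, $j\in J$, such that
$$f(L_j)\subset\operatorname{int}B_j,\qquad f(L_i)\cap B_j=\emptyset\quad(i\ne j).$$
Let $F^J=F^J(L)$ be the homotopy fibre of $E^J(L)\to P(L)$. Then $F^\emptyset=F$, and forgetting balls gives maps $F^K\to F^J$ for $J\subset K$. We write $j$ for $\{j\}$.

**Lemma 2.2.** *For disjoint $I,J\subset[n]$, the composite $F^{I\cup J}(L)\to F^I(L)\to F^I(L^J)$ is an equivalence.*

*Proof.* By two-out-of-three it suffices to treat $I=\emptyset$. The map $E^J(L^J)\to E(L^J)$ is an equivalence by Lemma 2.1(1).

Compare the bundles $E^J(L)\to E^J(L^J)$ and $P(L)\to P(L^J)$. The map on fibres is the product, over $j\in J$, of the inclusions
$$\{f_j\in E(L_j): f_j(p_j)=x_j,\ f_j(L_j)\subset\operatorname{int}B_j\}\subset\{f_j\in E(L_j):f_j(p_j)=x_j\}.$$
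Each is an equivalence, because $\operatorname{int}B_j\hookrightarrow\mathbb R^3$ is isotopic to a diffeomorphism through embeddings fixing $x_j$. So the square formed by the two bundles is homotopy cartesian, as required. ∎

For $J=[n]$, we have $E(L^{[n]})=\operatorname{Conf}_n(\mathbb R^3)$, and the proof shows that $E^{[n]}(L)$ is connected. It surjects onto $E(L)$, so $E(L)$ is the component defined in §1.

It follows that $E(L)$ is the preimage of $P\mathcal E(L)$ under the bundle $P(L)\to\prod\mathcal E(L_i)$. Hence the two homotopy fibres in §1 agree. The subspace
$$P_0=\{f\in P(L):f(L_i)\subset\operatorname{int}\mathbb B_i\text{ for all }i\}\subset E(L)$$
maps to $P(L)$ by an equivalence, and likewise without parametrisations. This gives the homotopy sections, formula (1), and the connectedness of $F$.

If $L_n$ is a point and $L'=L\setminus L_n$, forgetting that point gives a fibre sequence
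$$\mathbb R^3\setminus L'\longrightarrow F(L)\longrightarrow F(L').\tag{3}$$
It has a section that places the point far away.

Finally, $X_i=S^3\setminus L_i$ is aspherical, by the sphere theorem. Since $\mathbb B_i\setminus L_i$ is the open manifold $X_i$ with a ball removed, it deformation retracts to $\partial\mathbb B_i$ joined by an arc to a spine of $X_i$. With $X=\bigvee X_i$, this gives
$$\mathbb R^3\setminus L\simeq X\vee\bigvee_nS^2,\qquad S^3\setminus L\simeq X\vee\bigvee_{n-1}S^2.\tag{4}$$
In particular, $\pi_2(\mathbb R^3\setminus L)$ is the free $\mathbb ZG$-module on the spheres $\partial\mathbb B_i$.

## 3. The cube

Define $\hat E(L)$ and $\hat E^J(L)$ as above, with $S^3$ in place of $\mathbb R^3$.

**Theorem 4.** *The map $\operatorname{hocolim}_{J\ne\emptyset}E^J(L)\to E(L)$ is an equivalence. Consequently $F\simeq\operatorname{hocolim}_{J\ne\emptyset}F^J$. If $n\ge3$, then $\operatorname{hocolim}_{|J|\ge2}\hat E^J(L)\to\hat E(L)$ is also an equivalence.*

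The proof uses separating systems, as in [BH, BB, BBS1], and Hatcher's sphere surgery [H3]. We need two standard results.

- **[Qu, Corollary 1.8].** Let $Z$ be a downward closed subset of a product of two posets. If all fibres of $Z$ over both factors are contractible, the two posets are homotopy equivalent.
- **[Lu, Theorem A.3.1].** Let $\sigma\mapsto U_\sigma$ be a functor from a poset to the open subsets of a space $Y$. If $\{\sigma:y\in U_\sigma\}$ is contractible for every $y\in Y$, then $\operatorname{hocolim}U_\sigma\to Y$ is an equivalence.

*Proof.* We treat both cases together and omit hats. Put $\nu=1$ for $\mathbb R^3$ and $\nu=2$ for $S^3$.

Fix $f\in E(L)$. Its *objects* are the pieces $f(L_i)$, together with $\infty$ when $\nu=1$. Spheres in Steps 1 and 2 miss all objects. Since pieces are non-split, each object lies on one side of each sphere.

A sphere is *$j$-isolating* if one of its sides, called its inside, contains $f(L_j)$ and no other object. We call $j$ its label. Given two disjoint isolating spheres, some object lies outside both. Their insides are therefore nested if the labels agree and disjoint otherwise.

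A *system* is a finite union of disjoint spheres such that any two objects are separated by one of them. Every system contains isolating spheres with at least $\nu$ different labels. To see this, consider the sides of its spheres that contain an object. A minimal such side contains exactly one object, since a sphere separating two of them would give a smaller side. A sphere of the system that separates two objects has a minimal side within each of its two sides, and at most one of these contains $\infty$ as its object.

**Step 1.** Let $\sigma$ be a finite, possibly empty, union of disjoint spheres. Let $\mathcal S_\sigma$ be the simplicial complex whose vertices are the systems disjoint from $\sigma$, and whose simplices are sets of pairwise disjoint systems. We show that $\mathcal S_\sigma$ is contractible.

Suppose a system $\Sigma$ is transverse to a union $\Theta$ of disjoint spheres, and $D\subset\Theta$ is a disc with $D\cap\Sigma=\partial D$. Push $\Sigma$ slightly off itself, moving the sphere containing $\partial D$ towards $D$. Then compress along the remaining part of $D$.

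The result $\Sigma'$ is disjoint from $\Sigma$ and lies arbitrarily close to $\Sigma\cup D$. It meets $\Theta$ transversely in one circle fewer. It is still a system: the compressed sphere is homologous mod 2, in the complement of the objects, to the sum of the two new spheres. So one of them separates any pair of objects that it separated.

Taking $\Theta=\sigma$ and compressing repeatedly along innermost discs shows that $\mathcal S_\sigma$ is nonempty.

Now let $\phi$ be a simplicial map from a finite complex to $\mathcal S_\sigma$. Choose a vertex $\Theta$ transverse to every $\phi(v)$. Among the discs in $\Theta$ bounded by a circle of some $\phi(v)\cap\Theta$, choose one, $D$, minimal under inclusion. Then $D\cap\phi(v)=\partial D$, and $D$ misses every $\phi(w)$ that is disjoint from $\phi(v)$.

Replacing $\phi(v)$ by $\phi(v)'$ thus gives a contiguous map with fewer intersection circles in total. Eventually the map lands in the star of $\Theta$, so it is null-homotopic.

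**Step 2.** Let $Q(f)$ be the poset of finite sets of disjoint isolating spheres with at least $\nu$ different labels. We show that it is contractible.

Apply Quillen's lemma to the pairs $(\sigma,\tau)$ where $\sigma\in Q(f)$ and $\tau$ is a simplex of $\mathcal S_\emptyset$ disjoint from $\sigma$. The fibre over $\sigma$ is the face poset of $\mathcal S_\sigma$, which is contractible.

Consider finitely many elements $\sigma$ of the fibre over $\tau$. Choose $\nu$ isolating spheres in $\tau$ with different labels. Let $\sigma_0$ consist of parallel copies of these, close enough to miss $\tau$ and all the given $\sigma$. The inclusions
$$\sigma\subset\sigma\cup\sigma_0\supset\sigma_0\tag{5}$$
contract this finite subposet within the fibre. So this fibre is contractible too, and $Q(f)\simeq\mathcal S_\emptyset\simeq *$.

**Step 3.** Now let $f$ vary. Let $Q$ be the poset, under reverse inclusion, of finite sets of disjoint spheres labelled by elements of $[n]$, with at least $\nu$ different labels. For $J=\emptyset$ or $|J|\ge\nu$, let $Q_J\subset Q$ consist of those sets in which every label in $J$ occurs.

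For $\sigma\in Q_J$, let $U^J_\sigma\subset E^J(L)$ be the open set of $(f,B)$ satisfying two conditions:

- every sphere labelled $i$ is $i$-isolating for $f$;
- for $j\in J$, the ball $B_j$ lies strictly inside every sphere labelled $j$.

For each $(f,B)$, the poset $\{\sigma\in Q_J:(f,B)\in U^J_\sigma\}$ is contractible. For $J=\emptyset$ this is Step 2. Otherwise use (5), with $\sigma_0$ consisting of slight enlargements of the $\partial B_j$.

Moreover, $U^J_\sigma\to U^\emptyset_\sigma$ is a bundle with contractible fibres, by Lemma 2.1(2). We obtain equivalences, natural in $J$,
$$E^J(L)\longleftarrow\operatorname*{hocolim}_{\sigma\in Q_J}U^J_\sigma\longrightarrow\operatorname*{hocolim}_{\sigma\in Q_J}U^\emptyset_\sigma=:K^J.$$

In the standard simplicial model, each $K^J$ is a subcomplex of $K^\emptyset$. A simplex of $K^\emptyset$ lies over a chain in $Q$. Let $\lambda$ be the label set of the member of that chain with fewest spheres. The simplex lies in $K^J$ exactly when $J\subset\lambda$. The poset $\{J\subset\lambda:|J|\ge\nu\}$ has a greatest element, so it is contractible. Hence $\operatorname{hocolim}_{|J|\ge\nu}K^J\to K^\emptyset$ is an equivalence. ∎

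Our inductions on $n$ will all have the same form. For $n=1$, the space $F$ is contractible. If some piece is a point, we use (3). Otherwise we use Theorem 4, in which every $F^J\simeq F(L^J)$ with $J\ne\emptyset$ has a point piece. For example, this induction shows that $F$ is equivalent to a finite complex.

## 4. The second homotopy group

### 4.1. Generators and relations

By Lemma 2.2, $F^{[n]}\simeq\operatorname{Conf}_n(\mathbb R^3)$. This space is simply connected, so base points can be moved within it without ambiguity. Its group $\pi_2=H_2$ is free on classes $\omega_{jk}$, $j<k$. The class $\omega_{jk}$ has degree 1 under the map giving the direction from $x_j$ to $x_k$, and degree 0 for the other pairs. Thus $\omega_{kj}=-\omega_{jk}$.

Similarly, $F^{[n]}\to F^{[n]\setminus i}$ is identified with the inclusion
$$\operatorname{Conf}_{[n]\setminus i}(\mathbb R^3\setminus\mathbb B_i)\subset\operatorname{Conf}_{[n]\setminus i}(\mathbb R^3\setminus L_i).\tag{6}$$
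By general position, the larger space has fundamental group $G_i^{n-1}$. Let $\chi(g,k)$ be the loop in which $x_k$ runs along $g\in G_i$.

We use the same names for the images of these classes in the spaces $F^J$. The equivalences $F^J\simeq F(L^J)$ and the section of (3) respect the names. The fibre inclusion in (3) sends $g\in G_i$ to $\chi(g,n)$ and $[\partial\mathbb B_k]$ to $\omega_{kn}$.

Write $\Gamma(L)=\pi_1F(L)$. When no piece is a point, [BB, §4] shows that the action on $G$ identifies $\Gamma(L)$ with $\Gamma$, and these loops with the automorphisms of §1. By (3), the loops $\chi(g,k)$ generate $\Gamma(L)$ also when there are point pieces.

A map from $S^1\times S^2$ shows that the class of its circle factor fixes the class of its sphere factor. The following such maps into the larger space in (6) prove (R1)–(R3). In each, the sphere at time zero lies in the smaller space, and the points not mentioned stay fixed.

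- (R1): $x_k$ runs over a small sphere about $x_j$, while $x_l$ runs along $g$ away from them.
- (R2): $x_j$ runs along $g$, while $x_k$ runs over a small sphere centred at $x_j$.
- (R3): $x_j$ runs along $g$ inside a ball slightly larger than $\mathbb B_i$, while $x_k$ runs over its boundary. The other points lie outside that ball.

Let $\Pi(L)$ be the $\mathbb Z\Gamma(L)$-module with the presentation in Theorem 1. We have constructed a homomorphism $\Pi(L)\to\pi_2F(L)$.

### 4.2. A contractible coset complex

Suppose that no piece is a point. By Lemma 2.2, $\pi_1F^J$ injects into $\Gamma$. Its image $\Gamma^J$ is generated by the $\chi(g,k)$ with $g\in G_i$ and $i\notin J$.

Let $\Delta$ be the complex with one $(|J|-1)$-simplex for each $J\ne\emptyset$ and each coset $\gamma\Gamma^J$. Its faces are the $\gamma\Gamma^I$ with $\emptyset\ne I\subset J$. The top simplices correspond to the elements of $\Gamma$.

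The next lemma is a variant of the contractibility theorem of McCullough and Miller [MM]; compare [Gr]. We give a direct proof by Nielsen reduction.

**Lemma 4.1.** *$\Delta$ is contractible.*

*Proof.* Let $T$ be the Bass–Serre tree with vertices $G\sqcup\coprod_iG/G_i$ and edges joining $g$ to $gG_i$. Let $o$ be the vertex $1$. For $\gamma\in\Gamma$, the group $\gamma(G_i)$ fixes a unique vertex $v_i=v_i(\gamma)$, and acts simply transitively on the edges at $v_i$. Define
$$\|\gamma\|=\sum_kd(o,v_k),\qquad D(\gamma)=\{i:v_i\in[o,v_k]\text{ for some }k\ne i\}.$$

*(i) If $D(\gamma)\not\subset J$, then $\gamma\Gamma^J$ contains an element of smaller norm than $\gamma$.*

Choose $i\notin J$ and $k\ne i$ with $v_i\in[o,v_k]$. Choose $g\in G_i$ so that $\gamma(g)^{-1}$ carries the edge at $v_i$ pointing towards $v_k$ to the edge pointing towards $o$. Replacing $\gamma$ by $\gamma\chi(g,k)$ replaces $v_k$ by $\gamma(g)^{-1}v_k$, which is closer to $o$. The other vertices are unchanged.

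*(ii) If $D(\gamma)\subset J$, then $\gamma$ is the unique element of least norm in $\gamma\Gamma^J$.*

Let $\delta\in\Gamma^J$. It sends each $G_k$ to a conjugate by an element of $\langle G_i:i\notin J\rangle$. So if $v_k(\gamma\delta)\ne v_k$, we can write
$$v_k(\gamma\delta)=b_1\cdots b_s\,v_k,\qquad 1\ne b_t\in\gamma(G_{i_t}),$$
where $s\ge1$, all $i_t\notin J$, consecutive indices differ, and $i_s\ne k$.

For $i\notin J$, all the other vertices $v_l$ lie in the direction of $o$ as seen from $v_i$. Every nontrivial element of $\gamma(G_i)$ moves that direction. Therefore the concatenation of geodesics through
$$o,\quad v_{i_1},\quad b_1v_{i_2},\quad\dots,\quad b_1\cdots b_{s-1}v_{i_s},\quad b_1\cdots b_sv_k$$
does not backtrack. Hence
$$d(o,v_k(\gamma\delta))=d(o,v_{i_1})+d(v_{i_1},v_{i_2})+\dots+d(v_{i_s},v_k)>d(o,v_k).$$
The inequality is strict because the path through $o,v_{i_1},\dots,v_{i_s},v_k$ does backtrack at $v_{i_1}$.

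Thus $\|\gamma\delta\|>\|\gamma\|$ unless $\delta(G_k)=G_k$ for all $k$. In that case $\delta=1$, since $\Gamma$ acts trivially on the quotient $\prod G_k$ of $G$. This proves (ii).

We have $D(1)=\emptyset$. By (ii) with $J=\emptyset$, the identity is the unique element of least norm, and $D(\gamma)\ne\emptyset$ for $\gamma\ne1$. Also $D(\gamma)\ne[n]$, as one sees from a vertex $v_i$ farthest from $o$.

Build $\Delta$ by adding top simplices in order of norm. By (i) and (ii), the face of $\gamma$ of type $J$ is new exactly when $J\supset D(\gamma)$. Distinct top simplices of equal norm share no new face. For $\gamma\ne1$, the old faces form a cone whose apex is any vertex outside $D(\gamma)$. So each stage deformation retracts to the preceding one, and the first stage is a simplex. ∎

### 4.3. Proof of Theorem 1

We prove by induction on $n$ that $\Pi(L)\to\pi_2F(L)$ is an isomorphism. Both sides vanish for $n=1$.

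**Case 1: some piece, say $L_n$, is a point.** By (3) and (4),
$$\Gamma(L)=G\rtimes\Gamma(L'),\qquad\pi_2F(L)=\bigoplus_{k<n}\mathbb ZG\,\omega_{kn}\ \oplus\ \pi_2F(L').$$
By induction, the composite
$$(\mathbb ZG)^{n-1}\oplus\Pi(L')\longrightarrow\Pi(L)\longrightarrow\pi_2F(L)$$
is an isomorphism. It suffices to show that the first map is onto.

Let $\Pi_0=\sum_{k<n}\mathbb ZG\,\omega_{kn}\subset\Pi(L)$. For distinct $i,j<n$ and $g\in G_i$, the relations give
$$\begin{aligned}
\chi(g,j)\,\omega_{kn}&=\omega_{kn}\qquad(k\ne i,j),\\
\chi(g,j)\,\omega_{jn}&=\chi(g,n)^{-1}\omega_{jn},\\
\chi(g,j)\,\omega_{in}&=\omega_{in}+\omega_{jn}-\chi(g,n)^{-1}\omega_{jn}.
\end{aligned}$$
Since $G$ is normal in $\Gamma(L)$, it follows that $\Pi_0$ is a submodule.

In $\Pi(L)/\Pi_0$, the element $\chi(g,n)$ fixes every $\omega_{jk}$ with $j,k<n$. If $i\ne j,k$, this is (R1). Otherwise it follows from (R3), which says that $\chi(g,n)$ fixes $\omega_{ik}+\omega_{nk}$. Hence these $\omega_{jk}$ generate the quotient over $\mathbb Z\Gamma(L')$, which proves surjectivity.

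**Case 2: no piece is a point.** Pull back the universal cover $\widetilde F$ to the diagram in Theorem 4. Since $\Gamma^J\to\Gamma$ is injective, the Mayer–Vietoris spectral sequence is
$$E^1_{pq}=\bigoplus_{|J|=p+1}\mathbb Z\Gamma\otimes_{\mathbb Z\Gamma^J}H_q(\widetilde{F^J})\ \Longrightarrow\ H_{p+q}(\widetilde F).$$
The row $q=0$ is the chain complex of $\Delta$, and the row $q=1$ vanishes. By Lemma 4.1 and the Hurewicz theorem,
$$\pi_2F=\operatorname{coker}(E^1_{1,2}\to E^1_{0,2}).$$

Let $\Lambda$ be the free $\mathbb Z\Gamma$-module on the $\omega_{jk}$, $j<k$. Let $\Lambda_J$ be the submodule generated by the relations (R1)–(R3) with $i\notin J$. By Case 1, the summand indexed by $J$ in row 2 is $\Lambda/\Lambda_J$, and the face maps are the quotient maps. The cokernel is therefore $\Lambda/\sum_j\Lambda_j$. Each relation involves only one group $G_i$, and $n\ge2$, so this is $\Pi$. The induction is complete.

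**Links in $S^3$.** Identify $S^3$ with the unit quaternions so that $\infty=1$, and put $M=S^3\setminus L$. The space of links in $S^3$ isotopic to $L$, with a point in the complement, is $S^3\times\mathcal E(L)$. Forgetting the point gives a bundle with fibre $M$.

The connecting map to $\pi_1M=G$ has central image. It is trivial because $G$ is a nontrivial free product. The required group is thus the cokernel on $\pi_2$ of
$$\mu:M\to P\mathcal E(L),\qquad\mu(x)=x^{-1}L.$$

The module $\pi_2M$ is generated by spheres $S_k$ just outside $\partial\mathbb B_k$. Outside the balls, $\mu$ lifts to $E^{[n]}(L)$. Its projection to $E(L_i)$ extends over the contractible set $S^3\setminus\mathbb B_i$, so $\mu_*[S_k]$ comes from $\pi_2F^{[n]}$.

To compute this class in $\operatorname{Conf}_n(\mathbb R^3)$, shrink $S_k$ towards $p_k$. Then $x^{-1}p_k$ runs over a large sphere while the other points barely move. Hence $\mu_*[S_k]=\pm\sum_{j\ne k}\omega_{jk}$.

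The image of $\mu_*$ is a kernel in the exact sequence, so it is the $\pi_1P\mathcal E(L)$-submodule generated by these classes. The subgroup $\prod\pi_1\mathcal E(L_i)$ fixes the $\omega_{jk}$, as is shown by the map
$$\operatorname{Conf}_n(\mathbb R^3)\times\prod\mathcal E(L_i)\to P\mathcal E(L)$$
that inserts small copies of the pieces. So the image is the $\Gamma$-submodule that the classes generate. ∎

## 5. Proof of Theorem 2

We again allow point pieces. For a point component $c$, put $\theta_c=0$ and $a_{cd}=0$.

### 5.1. Additive structure and generators

Suppose $L$ has $m$ circles and $r$ components in all. We prove by induction that $H^*(F)$ is free, is generated as a ring by the $a_{cd}$ and $w_{cd}$, and has Poincaré polynomial
$$\prod_{k=1}^{n-1}\big(1+mt+(r-k)t^2\big).\tag{7}$$

Suppose first that $L_n$ is a point $p$. By Alexander duality, the classes $1$, $w_{cp}$ for components $c\subset L'$, and $a_{cp}$ for circles $c\subset L'$ restrict to a basis of $H^*(\mathbb R^3\setminus L')$. By the Leray–Hirsch theorem for (3), they form a basis of $H^*(F(L))$ over $H^*(F(L'))$. This multiplies the Poincaré polynomial by $1+mt+(r-1)t^2$, as required.

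Now suppose that no piece is a point. For $S\subset[n]$, let $C_S$ be the complex of alternating sums of restriction maps
$$H^*(F)\longrightarrow\bigoplus_{j\in S}H^*(F^j)\longrightarrow\bigoplus_{J\subset S,\,|J|=2}H^*(F^J)\longrightarrow\cdots\longrightarrow H^*(F^S).$$
For $k\notin S$, the maps
$$F^{I\cup k}(L)\longrightarrow F^I(L)\longrightarrow F^I(L^k)\qquad(I\subset S)$$
are natural in $I$, and their composite is an equivalence. So the restriction from $C_S$ to the complex formed by the $H^*(F^{I\cup k})$ is a split surjection of complexes. Let $\epsilon_k$ be the resulting idempotent on $C_S$.

The complex $C_{S\cup k}$ is the mapping fibre of this surjection. It is therefore quasi-isomorphic to $\ker\epsilon_k$, a direct summand of $C_S$. Starting from $S=\emptyset$, we conclude that $C_{[n]}$ has cohomology only in its first term.

On the other hand, $C_{[n]}$ is the first page of the spectral sequence for the total cofibre of the cube $(F^J)$. That cofibre is contractible by Theorem 4. Hence $C_{[n]}$ is exact. In particular,
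$$H^*(F)\longrightarrow\bigoplus_jH^*(F^j)\quad\text{is injective},\tag{8}$$
so $H^*(F)$ is free of finite rank.

Let $L_i$ have $m_i$ components, and put $q_i=m_it+(m_i-1)t^2$. Then (7) equals
$$\Phi=\prod_{k=1}^{n-1}\Big(1+(n-k)t^2+\sum_iq_i\Big).$$
For $J\ne\emptyset$, the Poincaré polynomial of $F^J$ is the polynomial $\Phi_J$ obtained by setting $q_j=0$ for $j\in J$. As a polynomial in the $n$ variables $q_i$, $\Phi$ has degree $n-1$. Each monomial therefore omits a variable, and $\sum_{J\subset[n]}(-1)^{|J|}\Phi_J=0$. Exactness of $C_{[n]}$ now shows that $F$ has Poincaré polynomial $\Phi$.

On $H^*(F)$, the image of $\epsilon_k$ is the image of $H^*(F(L^k))$, and its kernel is the kernel of restriction to $F^k$. Since $\epsilon_k$ is a chain map on $C_{\{j\}}$ for $j\ne k$, it preserves the kernel of restriction to $F^j$. By (8),
$$(1-\epsilon_n)\cdots(1-\epsilon_1)=0.$$
So $H^*(F)$ is the sum of the images of the $H^*(F(L^k))$. It is therefore generated by the stated classes. This proves (a) and the generation statement in (b).

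### 5.2. The relations

Relation (G3) is pulled back from the Arnold relation in $H^*(\operatorname{Conf}_3(\mathbb R^3))$ [Co]. The first part of (G1) holds because those classes come from $P(L)$.

Over $E^j(L)$, the Gauss map for $c\not\subset L_j$ extends over $c\times B_j$. Hence
$$\Omega_{cd}=\Omega_{cp_j}\quad\text{on }F^j,\qquad d\subset L_j,\ c\not\subset L_j.\tag{9}$$
In particular $a_{dc}$ vanishes on $F^j$.

The remaining relations involve two pieces, so it suffices to check them for $n=2$. There the cohomology vanishes above degree 2 by (7), and $a_{cd}^2=0$ by torsion-freeness. The other relations follow from (8) and (9).

Let $R(L)$ be the ring defined by (G1)–(G3). We show by induction that the surjection $R(L)\to H^*(F)$ is injective.

Suppose $L_n$ is a point $p$. By (G2), products of two of $a_{cp},w_{cp}$ vanish. For $c\ne d$, relation (G3) for $(c,d,p)$ expresses each coefficient of $\Omega_{dp}\Omega_{pc}$ linearly, over $R(L')$, in generators involving $p$. So $R(L)$ is spanned over $R(L')$ by $1$, the $a_{cp}$ and the $w_{cp}$. These map to a basis over $H^*(F(L'))=R(L')$, which gives injectivity.

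Now suppose that no piece is a point. Let $d_j$ be the component containing $p_j$. The substitution (9) defines a ring map $R(L)\to R(L^j)$. The only relation needing comment is (G3) with exactly two components in $L_j$; it becomes $\Omega_{cp_j}^2=0$, which follows from (G2). Replacing the index $p_j$ by $d_j$ in the generators defines a ring map $R(L^j)\to R(L)$. Let $\eta_j$ be the composite endomorphism of $R(L)$.

If $x\in R(L)$ maps to zero in $H^*(F)$, then (9) and the point case give $\eta_jx=0$ for all $j$. It thus suffices to prove that $\prod_j(1-\eta_j)=0$.

Write $w_{ij}=w_{d_id_j}$. For $c\subset L_i$ and $j\ne i$, put
$$U_{cj}=(w_{cd_j}-w_{ij})+\theta_c\,a_{cd_j},$$
and call its two coefficients *arrows $i\to j$*. By (G1),
$$\Omega_{cd}=w_{ij}+U_{cj}-U_{di}\qquad(c\subset L_i,\ d\subset L_j).$$
So the arrows and the $w_{ij}$ generate $R(L)$. The map $\eta_i$ kills arrows starting at $i$ and fixes the other generators. Thus $\prod_j(1-\eta_j)$ kills a monomial unless it contains an arrow starting at every index. Such a monomial contains a directed cycle of arrows. We show that these cycles vanish.

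Cycles of length two vanish by (G1) and (G2). For longer cycles, take distinct $i,j,k$ and components $c\subset L_i$, $d\subset L_j$. Add the relations (G3) for $(c,d,p_k)$ and $(p_i,p_j,p_k)$, and subtract those for $(p_i,d,p_k)$ and $(c,p_j,p_k)$. Here $p_i$ stands for $d_i$ with its variable $\theta$ set to zero. The result is
$$U_{cj}U_{dk}=U_{ck}(U_{dk}-U_{di}).$$
So a product of arrows $i\to j\to k$ lies in the ideal generated by the arrows $i\to k$. Induction on length shows that all directed cycles vanish. This proves (b).

### 5.3. The stable splitting

Each $w_{cd}$ is pulled back along a map $E(L)\to S^2$. Each $a_{cd}$, having degree one, is pulled back along a map to $S^1$. So every element $b$ of a homogeneous basis of $H^*(F)$ is the restriction of the cohomology class of a stable map $\beta_b:\Sigma^\infty_+E(L)\to S^{|b|}$.

Combining the $\beta_b$ with the diagonal and the map to $P(L)$ gives
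$$\Sigma^\infty_+E(L)\longrightarrow\bigvee_bS^{|b|}\wedge\Sigma^\infty_+P(L).$$
By the homology form of the Leray–Hirsch theorem, this is a homology isomorphism of connective spectra, hence an equivalence. Restricting the $\beta_b$ to $F$ likewise gives $\Sigma^\infty_+F\simeq\bigvee_bS^{|b|}$. This proves (c). ∎

**Remark.** Parametrisations are needed in this argument. Let $L$ consist of two unknots, and let $C_v$ be the unit circle orthogonal to $v\in S^2$. Translate a small second circle along the axis of $C_v$ from $-2v$ to $2v$. This is a homotopy between two maps $S^2\to P\mathcal E(L)$ whose homology classes differ by $2\omega_{12}$. So $H_2(F)\to H_2(P\mathcal E(L))$ is not injective.

## 6. Proof of Theorem 3

Let $W$ be a countably infinite wedge of 2-spheres. By Hilton's theorem, $\pi_kW\cong A_k$. Since $X=\bigvee X_i$ is aspherical with countably infinite fundamental group, the universal cover of $X\vee\bigvee_sS^2$ is equivalent to $W$ for every $s\ge1$.

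**Two pieces.** By Theorem 4, (4) and (6), $F$ is the homotopy pushout of
$$X_1\vee S^2\longleftarrow S^2\longrightarrow X_2\vee S^2.$$
Thus $F\simeq X\vee S^2$ and $\pi_kF\cong A_k$.

**Any number of pieces.** By Lemma 2.2 and the sections of (3), $F(L_1\sqcup L_2)$ is a homotopy retract of $F(L)$. So $A_k$ is a summand of $\pi_kF$. It contains $\bigoplus_{\mathbb N}\pi_kS^k$, while $\pi_kF$ is countable because $F$ is equivalent to a finite complex. This gives the rational statement.

**Three pieces.** Use the group structure on $S^3$ with $\infty=1$, and take indices mod 3. Define
$$\rho:\hat E(L)\to S^3\times P(L),\qquad\rho(f)=\Big(f(p_1),\ \big(f(p_{i+1})^{-1}f_i\big)_i\Big),$$
and let $Y$ be its homotopy fibre. By Theorem 4, $Y$ is the homotopy colimit, over $|J|\ge2$, of the homotopy fibres $Y^J$ of $\rho$ on $\hat E^J(L)$.

The proof of Lemma 2.2 applies to $\rho$, now using the inclusions $\operatorname{int}B_j\subset S^3\setminus f(p_{j+1})$. So in computing $Y^{[3]}\to Y^{[3]\setminus i}$ we may replace the two pieces other than $L_i$ by points. Translate $f(p_{i+1})$ to $\infty$. The remaining coordinate is the position of $p_{i+2}$, and the map becomes
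$$S^2\simeq\mathbb R^3\setminus\mathbb B_i\ \subset\ \mathbb R^3\setminus L_i\simeq X_i\vee S^2.$$
Gluing these three spaces along $S^2$ gives $Y\simeq X\vee S^2$.

The map $S^3\times E(L)\to\hat E(L)$, $(y,f)\mapsto yf$, is a bundle with fibre $M=S^3\setminus L$. Let $F'$ be the homotopy fibre of its composite with $\rho$. We obtain a fibre sequence
$$M\longrightarrow F'\longrightarrow Y.$$

On $S^3\times P_0$, that composite is homotopic to the inclusion into $S^3\times P(L)$. Indeed, in its first coordinate move $f(p_1)$ to $1$, and in its coordinate $E(L_i)$ move $f(p_{i+1})$ to $1$ within the contractible set $S^3\setminus\mathbb B_i$. This inclusion is an equivalence. Hence, for $k\ge2$,
$$\pi_kF'\cong\operatorname{coker}\big(\pi_kP_0\to\pi_kE(L)\big)\cong\pi_kF.$$

The connecting map $\pi_2Y\to\pi_1M=G$ has central image and is therefore trivial. Since the universal cover of $Y$ is equivalent to a wedge of 2-spheres, its covering map lifts to $F'$ up to homotopy. This splits the long exact sequence in degrees $k\ge2$. By (4),
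$$\pi_kF\cong\pi_kM\oplus\pi_kY\cong A_k\oplus A_k\cong A_k.$$
Together with (1), this proves the theorem. ∎
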